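# Secure Degrees of Freedom of $K$-User Gaussian Interference Channels with Colluding Receivers: A Threshold at One Half, and the Role of Feedback

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the secure degrees of freedom (d.o.f.) of the $K$-user Gaussian interference channel when each message must be hidden from all $K-1$ unintended receivers acting jointly. Let $\mathcal P$ be the polytope defined by $d_i\ge0$ and $2d_i+d_j\le1$ for $i\ne j$. We prove three results for almost all channel gains: 1) If at most $K/2$ users carry messages and the others act as helpers, the secure d.o.f. region is exactly the corresponding face of $\mathcal P$. 2) The fraction one half is sharp: for large $K$, no code gives $1/3$ secure d.o.f. to more than $K/2+\sqrt K$ users. 3) If each transmitter receives quantized feedback from its own receiver, the region is all of $\mathcal P$, for every $K$. Thus feedback strictly increases the sum secure d.o.f. of large networks. Our achievability places the channel on a one-parameter family along which interference and cooperative jamming are aligned simultaneously. Our converse shows that a code meeting the outer bound with too many users would produce a second channel matrix, with the same alignment structure but different direct gains. A dimension count excludes such a matrix.

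## 1 Introduction

This paper concerns information-theoretic secrecy in interference networks whose receivers may pool their observations. The wiretap channel was introduced by Wyner [1] and solved in general by Csiszár and Körner [2]. For Gaussian networks with several independent transmitters, most exact results concern the secure d.o.f. Interference alignment gives $K/2$ d.o.f. in the $K$-user interference channel without secrecy [3], [4], and it was applied to secrecy in [5], [6]. By combining it with structured cooperative jamming, Xie and Ulukus found the sum secure d.o.f. to be $2/3$ for two users [7] and $\frac{K(K-1)}{2K-1}$ for $K$ users [8]. They later found the entire region [9].

In these works each eavesdropper uses one receive antenna. Reference [6] allows some messages to be revealed to the eavesdroppers, but does not let them combine their channel outputs. We ask that each message remain secret even if all other receivers are controlled by one adversary. No more can be asked: an adversary with one additional generic antenna could invert the channel.

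This requirement changes the alignment problem. Reliability asks that the interference be aligned according to the channel matrix $\mathbf H$. Secrecy asks that the jamming be aligned according to $\mathbf H^{-1}$, because the only input direction that the coalition cannot see is a column of $\mathbf H^{-1}$. Our contribution has three parts.

1. **Achievability.** The two alignments can be carried out together, with no loss and no common randomness, when at least half of the transmitters are helpers. The helpers' receivers remain in the coalition. This gives the exact region in that regime.

2. **Converse.** Slightly beyond one half, the two alignments are incompatible for all codes and blocklengths. The outer bound $\mathcal P$, which is obtained by the *secrecy penalty* and *role of a helper* reasoning of [7], [8], is then not tight. Sumset inequalities were used in [10], [11] to derive arithmetic conditions on $\mathbf H$ from equality in the $K/2$ bound, and our first steps follow that idea. The new steps show that secrecy forces a single field to govern both $\mathbf H$ and $\mathbf H^{-1}$, and rule this out by a field embedding and a dimension count.

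3. **Feedback.** With quantized local feedback we determine the region for every $K$. Without secrecy, feedback does not increase the sum d.o.f. of a generic fully connected interference network [12]. Under collusion, it does. Secrecy with feedback was previously studied for symmetric gains in [13] and for two users in [14].

We do not determine the sum secure d.o.f. without feedback. For large $K$ we prove that it is strictly below $K/3$, but we do not quantify the gap.

## 2 System Model, Definitions and the Results

The channel is
$$Y_i=\sum_{j=1}^K h_{ij}X_j+Z_i,\qquad i=1,\dots,K,$$
where $K\ge2$ and the noises are i.i.d. standard Gaussian. The real matrix $\mathbf H=(h_{ij})$ is time-invariant and known to all nodes. We assume that its entries are algebraically independent over $\mathbb Q$, which holds for almost all gains. Then $\mathbf G=(g_{ij})=\mathbf H^{-1}$ exists and has no zero entry.

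Transmitter $j$ has a uniform message $W_j$ of rate $R_j$ and private randomness. We denote these together by $M_j$. The $M_j$ are independent, and each input has average power at most $P$. From now on, $X_j$ and $Y_i$ denote sequences of length $n$, and the subscript $-i$ denotes all indices other than $i$. Let $\hat Y_i=\lfloor Y_i\rfloor$, taken componentwise, and let $\hat Y=(\hat Y_1,\dots,\hat Y_K)$. We consider two models.

1. *Without feedback*, $X_j$ is a function of $M_j$.
2. *With feedback*, the symbol $X_j(\tau)$ is a function of $M_j$ and $\hat Y_j(1),\dots,\hat Y_j(\tau-1)$.

The feedback is quantized because a pair would otherwise share the receiver noise, which is a key of infinite entropy.

A rate tuple is achievable if, for every $\epsilon>0$, there is a code in which each receiver decodes its message with error probability at most $\epsilon$ and
$$I(W_i;Y_{-i})\le n\epsilon,\qquad i=1,\dots,K.\tag{1}$$
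Condition (1) gives joint secrecy against every coalition $S$. Indeed, $I(W_{S^c};Y_S)\le\sum_{i\notin S}I(W_i;Y_{-i},W_{-i})$, and $W_{-i}$ is decodable from $Y_{-i}$.

The secure d.o.f. region consists of all limits of $(R_1,\dots,R_K)/(\frac12\log P)$ along achievable tuples with $P\to\infty$. It is a closed set. We denote it by $\mathcal D$ without feedback and by $\mathcal D_{\rm fb}$ with feedback. Our schemes work for all large $P$, so they can be time-shared. Let
$$\mathcal P=\{\mathbf d\in\mathbb R_{\ge0}^K:\ 2d_i+d_j\le1\text{ for all }i\ne j\}.$$

**Theorem 1.** *For almost all channel gains, $\mathcal D\subseteq\mathcal P$, and the following hold.*

*(a) Every point of $\mathcal P$ with at most $K/2$ nonzero coordinates belongs to $\mathcal D$.*

*(b) If $K\ge2000$, no point of $\mathcal D$ has more than $K/2+\sqrt K$ coordinates that are at least $1/3$.*

**Theorem 2.** *For every $K$ and almost all channel gains, $\mathcal D_{\rm fb}=\mathcal P$.*

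By Theorem 1, the largest number of users that can simultaneously have $1/3$ secure d.o.f. without feedback is $K/2+O(\sqrt K)$. We have not optimized the constant 2000.

Adding the inequalities of $\mathcal P$ gives $\sum_id_i\le K/3$, with equality only at $(1/3,\dots,1/3)$. Since $\mathcal D$ is compact, we obtain the following.

**Corollary 1.** *For almost all gains, the sum secure d.o.f. with feedback is $K/3$. For $K\ge2000$, it is strictly smaller without feedback.*

## 3 Preliminaries

### 3.1 Quantized Entropies

In the converses we fix a sequence of codes with $P\to\infty$ and $\epsilon\to0$, whose normalized rates tend to $\mathbf d$. Let $N=\frac n2\log P$. We write $a\lesssim b$ for $a\le b+o(N)$, and $a\approx b$ when both directions hold. Terms of order $O(n)$ are $o(N)$.

An integer vector of length $n$ with second moment $O(n)$ has entropy $O(n)$. Hence, if $V=\sum_ac_aV_a+Z$ with fixed real $c_a$ and $\mathbb E\|Z\|^2=O(n)$, then
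$$H(\lfloor V\rfloor\mid\lfloor V_1\rfloor,\lfloor V_2\rfloor,\dots)=O(n).\tag{2}$$
No independence is needed in (2).

In both models,
$$H(\hat Y_i)\lesssim N,\qquad H(W_i\mid\hat Y_i)\approx0,\qquad H(W_i\mid\hat Y_{-i})\approx d_iN.\tag{3}$$
The first relation follows from the power constraint, and the third from (1).

For the second, let $M=(M_1,\dots,M_K)$. Given $M$ and the past of $\hat Y$, the current inputs are known. The chain rule therefore gives $H(\hat Y\mid M)=O(n)$. Consequently,
$$h(Y_i\mid\hat Y_i,W_i)\ge h(Z_i\mid\hat Y,M)\ge h(Z_i)-H(\hat Y\mid M)\ge-O(n).$$
Since $h(Y_i\mid\hat Y_i)\le0$, we get $I(W_i;Y_i\mid\hat Y_i)=O(n)$. Fano's inequality completes the proof of (3). In particular,
$$H(\hat Y_i\mid W_i)\lesssim(1-d_i)N.\tag{4}$$

### 3.2 Signals and Their Fields

A *signal* $\mathsf S=(V\mid T)$ is a random vector $V\in\mathbb R^n$ of finite second moment, together with discrete side information $T$. One such pair is given for each code in the sequence. Define $H(\mathsf S)=H(\lfloor V\rfloor\mid T)$ and $\lambda\mathsf S=(\lambda V\mid T)$.

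A sum of signals always means the sum of *independent copies*, conditioned on all their side information. By (2), $H(\lambda\mathsf S)\approx H(\mathsf S)$ for each fixed $\lambda\ne0$. Also by (2), floors may be taken before or after addition at a cost $O(n)$. Define
$$\delta(\mathsf S,\mathsf T)=H(\mathsf S+\mathsf T)-H(\mathsf T)\gtrsim0.$$
Write $\mathsf S\prec\mathsf T$ if $\delta(\mathsf S,\mathsf T)\approx0$, and $\mathsf S\sim\mathsf T$ if in addition $\mathsf T\prec\mathsf S$. For linear schemes, $\prec$ corresponds to inclusion of signal spaces. Scaling both signals preserves $\prec$. Adding side information to $\mathsf S$ cannot increase $\delta(\mathsf S,\mathsf T)$.

The next lemma collects standard entropic sumset inequalities [15], [16].

**Lemma 1.** *For all signals:*

1. *$\delta(\mathsf S,\mathsf U)\lesssim\delta(\mathsf S,\mathsf T)+\delta(\mathsf T,\mathsf U)$. In particular, $\prec$ is transitive.*
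2. *If $\mathsf S\prec\mathsf U$ and $\mathsf T\prec\mathsf U$, then $\mathsf S+\mathsf T\prec\mathsf U$.*
3. *If $\mathsf S\prec\mathsf T$ and $H(\mathsf S)\gtrsim H(\mathsf T)$, then $\mathsf S\sim\mathsf T$.*
4. *$H(\mathsf T-\mathsf U)+H(\mathsf S)\lesssim H(\mathsf S+\mathsf T)+H(\mathsf S+\mathsf U)$.*

*Proof.* For independent integer vectors $a,b,c$, data processing gives
$$H(a+b+c)+H(b)\le H(a+b)+H(b+c).$$
Averaging over the side information gives parts 1 and 2. Part 3 follows from $\delta(\mathsf T,\mathsf S)=\delta(\mathsf S,\mathsf T)+H(\mathsf T)-H(\mathsf S)$. Part 4 follows from $H(a+b,a+c)\ge H(b-c)+H(a)$. ∎

**Lemma 2.** *If $\mathsf S\prec\mathsf S$, then $E(\mathsf S)=\{\lambda\in\mathbb R:\lambda\mathsf S\prec\mathsf S\}$ is a field. If moreover $\mathsf T\sim\beta\mathsf S$ with $\beta\ne0$, then $E(\mathsf T)=E(\mathsf S)$.*

*Proof.* Scaling and transitivity give the last assertion and closure under products. Part 3 of Lemma 1 gives closure under inverses. Part 4, with all three signals equal, gives $-1\in E(\mathsf S)$.

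Let $\lambda,\mu\in E(\mathsf S)$ with $\mathsf S=(V\mid T)$. Put $a_1=\lfloor\lambda V\rfloor$ and $a_2=\lfloor\mu V\rfloor$, and let $b_1,b_2$ be independent copies of $\lfloor V\rfloor$. Conditioned on the side information of all three copies,
$$I(a_1+a_2;\,a_1+a_2+b_1+b_2)\le I(a_1;a_1+b_1)+I(a_2;a_2+b_2)\approx0.$$
Thus $(\lambda+\mu)\mathsf S\prec\mathsf S+\mathsf S\prec\mathsf S$. ∎

### 3.3 Real Interference Alignment

We use the following consequence of the Kleinbock–Margulis theorem that nondegenerate analytic manifolds are extremal.

**Lemma 3 ([17]).** *Let $f_1,\dots,f_L$ be real analytic and linearly independent over $\mathbb R$ on a connected open set. For almost every $\xi$ there is $c>0$ such that $|\sum_aq_af_a(\xi)|\ge c\|\mathbf q\|_\infty^{-L}$ for all nonzero $\mathbf q\in\mathbb Z^L$.*

## 4 Converse with and without Feedback

In this section we show that $\mathcal D\subseteq\mathcal D_{\rm fb}\subseteq\mathcal P$. Fix $i\ne j$. We first note that
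$$H(\hat Y\mid\hat Y_i,M_{-j})=O(n),\qquad H(\hat Y\mid\hat Y_{-i},M_j)=O(n).\tag{5}$$
To see this, apply the chain rule in time.

- In the first case, $M_{-j}$ and the past of $\hat Y$ determine all current inputs except $X_j(\tau)$. Since $h_{ij}\ne0$, every current output is a linear combination of these inputs, $Y_i(\tau)$ and noise.
- In the second case, $X_j(\tau)$ is known. Since $g_{ji}\ne0$, we can solve for $Y_i(\tau)$ in
$$X_j=\sum_lg_{jl}(Y_l-Z_l).\tag{6}$$

In either case, (2) bounds each term of the chain rule by a constant.

By (4) and (5),
$$I(M_j;\hat Y)\le I(M_j;\hat Y\mid M_{-j})\lesssim H(\hat Y_i\mid M_{-j})\lesssim(1-d_i)N.$$
On the other hand, by (3) and (5),
$$\begin{aligned}I(M_j;\hat Y)&=I(M_j;\hat Y_{-i})+I(M_j;\hat Y\mid\hat Y_{-i})\\&\gtrsim I(W_j;\hat Y_j)+H(\hat Y\mid\hat Y_{-i})\\&\gtrsim d_jN+H(W_i\mid\hat Y_{-i})\approx(d_j+d_i)N.\end{aligned}$$
Hence $2d_i+d_j\le1$.

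## 5 Converse beyond One Half

In this section we prove Theorem 1(b). Let $K\ge2000$ and $k=\lfloor K/2+\sqrt K\rfloor+1$. Suppose that a sequence of codes without feedback has $d_1,\dots,d_k\ge1/3$. By Section 4, these coordinates equal $1/3$.

Let $\mathbf A$ and $\mathbf B$ be the leading $k\times k$ blocks of $\mathbf H$ and $\mathbf G$. Both are invertible, and $\mathbf{HG}=\mathbf I$ gives
$$\operatorname{rank}(\mathbf I-\mathbf{AB})\le K-k.\tag{7}$$

### 5.1 Structure of a Code That Meets the Outer Bound

**Lemma 4.** *There are a field $E\subseteq\mathbb R$ and invertible real diagonal matrices $\mathbf D_1,\dots,\mathbf D_4$ such that:*

- *all off-diagonal entries of $\mathbf D_1\mathbf A\mathbf D_2$ and $\mathbf D_3\mathbf B\mathbf D_4$ lie in $E$;*
- *no diagonal entry of $\mathbf D_1\mathbf A\mathbf D_2$ lies in $E$.*

*Proof.* Put $\nu=N/3$. The indices $i,j,l,l'$ range over $1,\dots,k$. Define the signals
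$$\mathsf X_j=(X_j),\qquad\mathsf J_i=\Big(\sum_{m\le K,\ m\ne i}h_{im}X_m\Big),\qquad\mathsf O_l=(Y_l\mid\hat Y_{-l}).$$
The first two have no side information. The signal $\mathsf J_i$ is the interference at receiver $i$, and $\mathsf O_l$ is the part of output $l$ that the coalition cannot see.

By (6), $X_j-g_{jl}Y_l$ is a function of $\hat Y_{-l}$ plus a vector of second moment $O(n)$. Therefore $(X_j\mid\hat Y_{-l})$ and $g_{jl}\mathsf O_l$ are interchangeable in all the entropies below.

*Step 1: Entropies.* By (3), $H(\mathsf O_l)\gtrsim\nu$. By (2), (3) and the independence of the transmitters, $H(W_j\mid\lfloor X_j\rfloor)\approx0$. For $l\ne j$, both $\lfloor X_j\rfloor$ and $\hat Y_{-l}$ thus determine $W_j$ up to $o(N)$. Hence
$$H(\mathsf X_j)\approx I(\lfloor X_j\rfloor;\hat Y_{-l})+H(\mathsf O_l)\gtrsim2\nu.$$
For $i\ne j$, (4) gives
$$2\nu\gtrsim H(\hat Y_i\mid W_i)\approx H\big(h_{ii}(X_i\mid W_i)+\mathsf J_i\big)\gtrsim H(\mathsf J_i)\gtrsim H(\mathsf X_j).$$
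All these inequalities are therefore tight, and $H(\hat Y_i)\approx3\nu$. We obtain
$$H(\mathsf X_j)\approx H(\mathsf J_i)\approx2\nu,\qquad H(\mathsf O_l)\approx\nu,\tag{8}$$
$$h_{ii}(X_i\mid W_i)\prec\mathsf J_i,\qquad H(h_{ii}\mathsf X_i+\mathsf J_i)\approx3\nu.\tag{9}$$

*Step 2: The interference is aligned.* For distinct $i,j,l$, we have $H(h_{ij}\mathsf X_j+h_{il}\mathsf X_l)\lesssim H(\mathsf J_i)$. By (8), $h_{ij}\mathsf X_j\sim h_{il}\mathsf X_l$. Transitivity gives $\mathsf X_j\prec\mathsf X_j$.

Write $\mathsf J_i=h_{ij}\mathsf X_j+\mathsf R$. By (8), $\mathsf R\prec h_{ij}\mathsf X_j$. Parts 2 and 3 of Lemma 1 then give
$$h_{ij}\mathsf X_j\sim\mathsf J_i\qquad(i\ne j).\tag{10}$$
By Lemma 2, all the $\mathsf X_j$ have the same field, which we call $E$.

*Step 3: The jamming is aligned.* Adding side information on the left of $\mathsf X_j\prec\mathsf X_j$ gives
$$g_{jl}\mathsf O_l\prec\mathsf X_j\qquad\text{for all }j,l.\tag{11}$$
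If $l\ne j$, adding $W_j$ to the side information $\hat Y_{-l}$ changes entropies by $o(N)$. Thus (9) gives
$$h_{jj}g_{jl}\mathsf O_l\prec\mathsf J_j\qquad(l\ne j).\tag{12}$$

For $l,l'\ne j$, possibly equal, let $\mathsf S=h_{jj}(g_{jl}\mathsf O_l+g_{jl'}\mathsf O_{l'})$. By (12), $\mathsf S\prec\mathsf J_j$. By (11) and $-1\in E$, also $\mathsf S\prec-h_{jj}\mathsf X_j$. Part 4 of Lemma 1 yields
$$H(\mathsf J_j+h_{jj}\mathsf X_j)+H(\mathsf S)\lesssim4\nu.$$
By (9), $H(\mathsf S)\lesssim\nu$. Together with (8), this gives
$$g_{jl}\mathsf O_l\sim g_{jl'}\mathsf O_{l'}\qquad(l,l'\ne j).\tag{13}$$
In particular, $\mathsf O_l\prec\mathsf O_l$, and all the $\mathsf O_l$ have the same field $E_0$.

*Step 4: $E_0\subseteq E$.* Let $Y'=h_{11}X_1+J'$, where $J'$ is an independent copy of the interference at receiver 1. Apart from the noise, $(W_1,Y')$ has the law of $(W_1,Y_1)$. Hence $H(W_1\mid\lfloor Y'\rfloor)\approx0$, and
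$$H(\lfloor Y'\rfloor\mid\hat Y_{-1})\approx H(W_1\mid\hat Y_{-1})+H(\lfloor Y'\rfloor\mid W_1,\hat Y_{-1})\gtrsim\nu+H(\mathsf J_1).$$
That is, $\delta(h_{11}g_{11}\mathsf O_1,\mathsf J_1)\gtrsim\nu$. Part 1 of Lemma 1 and (12) give $\delta(g_{11}\mathsf O_1,g_{12}\mathsf O_2)\gtrsim\nu$. Thus $H(g_{11}\mathsf O_1+g_{12}\mathsf O_2)\gtrsim2\nu$. By (11) and parts 2 and 3 of Lemma 1,
$$\mathsf X_1\sim g_{11}\mathsf O_1+g_{12}\mathsf O_2.$$
For $\lambda\in E_0$ we conclude that $\lambda\mathsf X_1\prec\lambda g_{11}\mathsf O_1+\lambda g_{12}\mathsf O_2\prec\mathsf X_1$. Hence $\lambda\in E$.

*Step 5: Normalization.* By (10), there are nonzero reals $\alpha_i,\beta_j$ with $\mathsf J_i\sim\alpha_i\mathsf X_1$ and $\mathsf X_j\sim\beta_j\mathsf X_1$. Then $h_{ij}\beta_j/\alpha_i\in E$ for $i\ne j$. If $h_{ii}\beta_i/\alpha_i$ were in $E$, we would have $h_{ii}\mathsf X_i\prec\mathsf J_i$, contradicting (8) and (9).

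In the same way, (13) gives nonzero reals $\alpha'_j,\beta'_l$ with $g_{jl}\beta'_l/\alpha'_j\in E_0\subseteq E$ for $j\ne l$. ∎

### 5.2 Construction of a Second Channel

Let $\tilde{\mathbf A}=\mathbf D_1\mathbf A\mathbf D_2$ and $\tilde{\mathbf B}=\mathbf D_2^{-1}\mathbf B\mathbf D_1^{-1}$. Let $\theta_1,\dots,\theta_k\notin E$ be the diagonal entries of $\tilde{\mathbf A}$. Let $F$ be the field generated over $E$ by the entries of $\mathbf H$ and $\mathbf D_1,\dots,\mathbf D_4$. Let $\mathbb K$ be an algebraic closure of $\mathbb C(t_1,t_2,\dots)$, where the $t_a$ are indeterminates.

We claim that some embedding $\sigma:F\to\mathbb K$ fixes $E$ and moves at least $k/2$ of the $\theta_i$.

Let $E'$ be generated over $E$ by those $\theta_i$ that are algebraic over $E$. Each of them has at least two conjugates, so it is moved by at least half of the $E$-embeddings $E'\to\mathbb C$. Some embedding therefore moves at least half of them. Extend it to $F$, sending a transcendence basis of $F/E'$ to distinct indeterminates $t_a$. Every $\theta_i$ that is transcendental over $E$ is then sent outside $\mathbb C$, and so is moved. This proves the claim.

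Define $\mathbf A'=\mathbf D_1^{-1}\sigma(\tilde{\mathbf A})\mathbf D_2^{-1}$ and $\mathbf B'=\mathbf D_2\sigma(\tilde{\mathbf B})\mathbf D_1$. By Lemma 4, $\sigma$ changes only the diagonals of $\mathbf D_1\mathbf A\mathbf D_2$ and $\mathbf D_3\mathbf B\mathbf D_4$. It also preserves ranks, so (7) carries over. Hence
$$\mathbf A'=\mathbf A+\boldsymbol\Theta,\qquad\mathbf B'=\boldsymbol\Phi\mathbf B\boldsymbol\Psi+\boldsymbol\Gamma,\qquad\operatorname{rank}(\mathbf I-\mathbf A'\mathbf B')\le K-k,\tag{14}$$
where $\boldsymbol\Theta,\boldsymbol\Phi,\boldsymbol\Psi,\boldsymbol\Gamma$ are diagonal. Moreover, $\boldsymbol\Phi,\boldsymbol\Psi,\mathbf B'$ are invertible, and $\boldsymbol\Theta$ has at least $k/2$ nonzero entries.

**Lemma 5.** *For $K\ge2000$ and $k=\lfloor K/2+\sqrt K\rfloor+1$, there are no matrices over $\mathbb K$ with these properties.*

The reason is that the diagonal matrices supply only $4k$ parameters, whereas the rank condition imposes $(2k-K)^2>4k$ constraints. Appendix A makes this count rigorous. Lemma 5 contradicts the construction above, which proves Theorem 1(b).

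## 6 Achievability

### 6.1 Background

If the transmitters could cooperate, they would send a symbol of user $l$ along column $l$ of $\mathbf H^{-1}$, and no other receiver would see it. Without cooperation, each transmitter $j\ne l$ sends an independent jamming symbol with the same coefficient that it would have used for that symbol. The coalition then sees only differences between jamming symbols and the message symbol, and these reveal a bounded amount of information.

The difficulty is to fit all these streams into few dimensions at the intended receivers. We do this by writing the received coefficients as polynomials of low degree in one variable $z$. The dependence on the other variables is handled by the monomial constellations of [4].

### 6.2 General Achievable Scheme and Performance Analysis

Let $x=(x_1,\dots,x_p)$ and $z$ be indeterminates. Let $\mathcal A$ be a set of users, and let $s\ge2$.

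**Lemma 6.** *Let $\mathbf H(x,z)$ be a $K\times K$ matrix over $\mathbb Q(x,z)$ with algebraically independent entries. For each $l\in\mathcal A$, let $\mathbf c_l=(c_{jl})_j$ be a vector over $\mathbb Q(x,z)$ such that $\mathbf H(x,z)\mathbf c_l$ is a multiple of the unit vector $\mathbf e_l$. For $i,l\in\mathcal A$ and $1\le j\le K$, put*
$$t_{ijl}=h_{ij}(x,z)\,c_{jl}.$$
*Suppose that each $t_{ijl}$ is a polynomial in $z$ over $\mathbb Q(x)$, of degree exactly $s-1$ if $j=l=i$, and of degree at most $s-2$ otherwise. Then $\frac1s\mathbf 1_{\mathcal A}\in\mathcal D$ for almost all gains.*

*Proof.* Multiply all the $\mathbf c_l$ by a common nonzero polynomial in $x$, so that every $t_{ijl}$ lies in $\mathbb Z[x,z]$. Let $D$ bound their degrees in each $x_a$.

*Formal signals.* Fix a positive integer $\mu$. Let $\mathcal B$ be the set of polynomials in $x$ that have degree less than $\mu$ in each variable and integer coefficients in $[-Q,Q]$. Transmitter $j$ forms
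$$v_j=\sum_{l\in\mathcal A}c_{jl}u_{jl},$$
where the $u_{jl}$ are independent and uniform on $\mathcal B$. The symbol $u_{ll}$ carries the message of user $l$. All other symbols are private jamming.

For $i\in\mathcal A$, the formal output is $y_i=\sum_{j,l}t_{ijl}u_{jl}$. It is an integer combination of $L=s(\mu+D)^p$ fixed monomials, with coefficients $O(Q)$. Its $z^{s-1}$ coefficient is a fixed nonzero polynomial times $u_{ii}$. Thus $y_i$ determines $u_{ii}$.

*Real signals.* Let $F_1$ be the field generated by the entries of $\mathbf H(x,z)$. These entries are algebraically independent, so each $f\in F_1$ is a unique rational function of them. Write $f(\mathbf H)$ for its value at the actual gains.

The possible $v_j$ and the $L$ monomials lie in a finite-dimensional $F_1$-vector space that does not depend on $Q$. Choose a basis $b_1,\dots,b_q$ of this space and real numbers $\omega_1,\dots,\omega_q$. Define
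$$\pi\Big(\sum_af_ab_a\Big)=\sum_af_a(\mathbf H)\,\omega_a.$$
This map is additive and satisfies $\pi(h_{ij}(x,z)v)=h_{ij}\pi(v)$. Transmitter $j$ sends $\gamma\pi(v_j)$. Since $\pi(v_j)=O(Q)$, the power constraint holds when $\gamma$ is a small constant times $\sqrt P/Q$. Receiver $i$ observes $\gamma\pi(y_i)$ plus noise.

*Reliability.* The images under $\pi$ of the $L$ monomials are rational functions of $(\mathbf H,\omega)$ with rational coefficients. They are linearly independent over $\mathbb Q$, and hence over $\mathbb R$. Apply Lemma 3 on each component of their common domain. By Fubini's theorem, for almost every $\mathbf H$ there is an $\omega$ for which the received constellation has minimum distance at least a constant times $\sqrt P\,Q^{-L-1}$.

Take $Q=\lfloor P^{1/(2L+4)}\rfloor$. The minimum distance then tends to infinity. By Fano's inequality, the mutual information between $u_{ii}$ and one output symbol of receiver $i$ is
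$$\frac{\mu^p}{L+2}\cdot\frac12\log P-o(\log P).\tag{15}$$

*Secrecy.* Fix $l\in\mathcal A$ and let $u'=(u_{jl}-u_{ll})_{j\ne l}$. The streams with second index $l$ contribute
$$\mathbf c_lu_{ll}+\sum_{j\ne l}\mathbf e_j\,c_{jl}\,(u_{jl}-u_{ll})$$
to the formal input vector. The first term vanishes at every receiver other than $l$. Hence the coalition's observation is a function of $u'$ and of variables independent of $(u_{ll},u')$. Moreover,
$$I(u_{ll};u')\le(K-1)\mu^p\log\frac{4Q+1}{2Q+1}\le(K-1)\mu^p\log2.\tag{16}$$

*Coding.* Each user $l\in\mathcal A$ uses an independently drawn random wiretap code [2] against the discrete memoryless channel $u_{ll}\to u'$. The jamming is i.i.d. in time. Averaged over the other users' codebooks, each legitimate channel is the memoryless channel analyzed above.

At any rate below the difference of (15) and (16), the expected error probabilities and leakage rates tend to zero. Some choice of codebooks therefore works for all users at once. Finally, $\mu^p/(L+2)\to1/s$ as $\mu\to\infty$. ∎

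### 6.3 The Extreme Points without Feedback

Let $\mathbf d\in\mathcal P$ be supported on $\mathcal A$. If all its coordinates are at most $1/3$, then $\mathbf d\le\frac13\mathbf 1_{\mathcal A}$. Otherwise, some $d_i=\frac13+\frac\lambda6$ with $0<\lambda\le1$. Every other coordinate is then at most $1-2d_i=\frac{1-\lambda}3$, so
$$\mathbf d\le\lambda\cdot\tfrac12\mathbf e_i+(1-\lambda)\cdot\tfrac13\mathbf 1_{\mathcal A}.\tag{17}$$
It suffices to achieve $\frac12\mathbf e_i$ and $\frac13\mathbf 1_{\mathcal A}$.

*The point $\frac12\mathbf e_i$.* Take $z=h_{ii}$, and let $x$ consist of the other gains. Let $\mathbf c_i$ be the vector of cofactors of row $i$. It does not involve $z$, so Lemma 6 applies with $s=2$.

*The point $\frac13\mathbf 1_{\mathcal A}$.* Let $\mathcal A=\{1,\dots,k\}$ with $k\le K/2$. Let $\mathbf H_0$ be a matrix of $K^2$ indeterminates $x$. Write $[\mathbf A\ \ \mathbf R]$ for its first $k$ rows, with $\mathbf A$ square, and $\mathbf L$ for its remaining rows. Write $\begin{bmatrix}\mathbf B\\\mathbf F\end{bmatrix}$ for the first $k$ columns of $\mathbf H_0^{-1}$, with $\mathbf B$ square. Then $\mathbf{AB}+\mathbf{RF}=\mathbf I$.

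Because $k\le K-k$, the matrix $\mathbf R$ has a right inverse $\mathbf R^+$ over $\mathbb Q(x)$. This is where we use the number of helpers. Define
$$\mathbf T(z)=[\mathbf A+z\mathbf I\ \ \ \mathbf R],\qquad\mathbf C(z)=\begin{bmatrix}\mathbf B+z\mathbf I\\\mathbf F-z\mathbf R^+(\mathbf A+\mathbf B)\end{bmatrix}.$$
The helpers cancel the term that is linear in $z$, and we get $\mathbf T(z)\mathbf C(z)=(1+z^2)\mathbf I$. Complete $\mathbf T(z)$ to the square matrix
$$\mathbf H(x,z)=\begin{bmatrix}\mathbf T(z)\\\mathbf L-(1+z^2)^{-1}\mathbf L\mathbf C(z)\mathbf T(z)\end{bmatrix},\qquad\text{so that}\qquad\mathbf H(x,z)\mathbf C(z)=(1+z^2)\begin{bmatrix}\mathbf I\\\mathbf 0\end{bmatrix}.$$
Since $\mathbf L\mathbf C(0)=\mathbf 0$, we have $\mathbf H(x,0)=\mathbf H_0$. The entries of $\mathbf H(x,z)$ are therefore algebraically independent.

Let $\mathbf c_l$ be column $l$ of $\mathbf C(z)$. For $i\in\mathcal A$, both factors of $t_{ijl}$ have degree at most one in $z$. The first has degree one only when $j=i$. In that case, the second has degree one only when $l=i$. Hence $t_{iii}$ has degree two, and every other $t_{ijl}$ has degree at most one. Lemma 6 applies with $s=3$, which proves Theorem 1(a).

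### 6.4 The Extreme Points with Feedback

We use the feedback to generate keys, as is done for the wiretap channel in [18].

In a first phase of length $n_1$, all transmitters send independent i.i.d. $\mathcal N(0,P)$ symbols. Transmitter $i$ and receiver $i$ both learn $\hat Y_i$. Since $\mathbf H$ is invertible, each symbol satisfies
$$H(\hat Y_i(\tau)\mid Y_{-i}(\tau))\ge h(Y_i(\tau)\mid Y_{-i}(\tau))\ge\tfrac12\log P-O(1).$$
By privacy amplification [19], the pair can extract a key $\kappa_i$ of $\ell=n_1(\frac12\log P-O(1))$ bits such that $H(\kappa_i\mid Y_{-i}^{n_1})\ge\ell-o(n_1)$ as $n_1\to\infty$.

In a second phase, transmitter $i$ sends $W_i\oplus\kappa_i$ with a code that provides no secrecy. The other users' ciphertexts are independent of $W_i$ and of the first phase, because their messages are uniform. Thus the leakage of $W_i$ to the coalition is at most
$$I(W_i;\,W_i\oplus\kappa_i,\,Y_{-i}^{n_1})\le\ell-H(\kappa_i\mid Y_{-i}^{n_1})=o(n_1).$$

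If only user $i$ is active, the second phase needs $(1+o(1))n_1$ channel uses as $P\to\infty$. This achieves $\frac12\mathbf e_i$. If all users are active, real interference alignment gives each of them $1/2$ d.o.f. for almost all gains [4]. The second phase then needs $(2+o(1))n_1$ uses, which achieves $(1/3,\dots,1/3)$. Together with (17) and Section 4, this proves Theorem 2.

## 7 Conclusion

We considered secrecy against the coalition of all unintended receivers in the $K$-user Gaussian interference channel. The outer bound $2d_i+d_j\le1$ is the exact region with quantized feedback. It is also exact without feedback when at least half of the transmitters are helpers, and this fraction cannot be lowered asymptotically. The obstruction is algebraic: a code that meets the bound must align with both the channel and its inverse. Two questions remain open: the exact sum secure d.o.f. without feedback, and whether its gap to $K/3$ grows linearly in $K$.

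## Appendix A: Proof of Lemma 5

Put $r=2k-K$, so that $2\sqrt K<r\le2\sqrt K+2$. For $K\ge2000$,
$$r^2>4k,\qquad k\ge8r,\qquad k>1000.\tag{18}$$
Suppose that the matrices in (14) exist. Let $\mathbf M=\mathbf B^{-1}$ and $\mathbf M'=(\mathbf B')^{-1}-\boldsymbol\Theta$. By (7) and (14),
$$\operatorname{rank}(\mathbf A-\mathbf M)\le k-r,\qquad\operatorname{rank}(\mathbf A-\mathbf M')\le k-r.\tag{19}$$

Partition $\mathbf H$ into blocks with $\mathbf H_{11}=\mathbf A$. The Schur complement formula gives $\mathbf A-\mathbf M=\mathbf H_{12}\mathbf H_{22}^{-1}\mathbf H_{21}$. The entries of $\mathbf M,\mathbf H_{12},\mathbf H_{21},\mathbf H_{22}$ generate the same field as those of $\mathbf H$, so they are algebraically independent. Thus, over $\mathbb Q(\mathbf M)$, the matrix $\mathbf A-\mathbf M$ is a generic $k\times k$ matrix of rank $k-r$. It has transcendence degree $k^2-r^2$.

Let $F_0$ be the field generated over $\mathbb Q$ by the $4k$ diagonal entries of $\boldsymbol\Theta,\boldsymbol\Phi,\boldsymbol\Psi,\boldsymbol\Gamma$. Then
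$$\operatorname{trdeg}_{F_0}F_0(\mathbf M)\ge k^2-4k,\qquad\operatorname{trdeg}_{F_0(\mathbf M)}F_0(\mathbf M,\mathbf A)\ge k^2-r^2-4k.\tag{20}$$
We use the fact that a point on a variety of dimension $e$ has transcendence degree at most $e$ over a field of definition of that variety.

*Step 1: $\dim\ker(\mathbf M-\mathbf M')\le3k/4$.* Define an invertible linear map on $\mathbb K^{2k}$ by
$$\varphi(x,y)=(x',\ \boldsymbol\Psi^{-1}y-\boldsymbol\Theta x'),\qquad x'=\boldsymbol\Phi x+\boldsymbol\Gamma\boldsymbol\Psi^{-1}y.$$
If $x=\mathbf By$, then $x'=\mathbf B'\boldsymbol\Psi^{-1}y$. Hence $\varphi$ maps the graph of $\mathbf M$ onto the graph of $\mathbf M'$.

The map $\varphi$ is a direct sum of $k$ blocks of size two. Block $i$ has the off-diagonal entry $-\Theta_{ii}\Phi_{ii}$, so at least $k/2$ blocks are not scalar. Therefore
$$\dim\ker(\varphi-\lambda)\le3k/2\qquad\text{for every }\lambda\in\mathbb K.\tag{21}$$

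Let $\mathcal V$ be the variety of $k$-dimensional subspaces $\Lambda\subset\mathbb K^{2k}$ with $\dim(\Lambda\cap\varphi^{-1}\Lambda)>3k/4$. It is defined over $F_0$. To bound its dimension, put $u=20$. Let $\mathcal Z$ be the variety of tuples $(\Lambda,v_1,\dots,v_u)$ in which $\Lambda$ is any $k$-dimensional subspace containing all $v_a$ and $\varphi v_a$.

Let $S_0=0$ and $S_a=\operatorname{span}(v_1,\varphi v_1,\dots,v_a,\varphi v_a)$. Stratify $\mathcal Z$ by the increments $e_a=\dim S_a-\dim S_{a-1}$. Given the earlier vectors, we bound the dimension of the set of choices for $v_a$.

- If $e_a=2$, the dimension is at most $2k$.
- If $e_a=1$, then either $v_a\in S_{a-1}$, or $(\varphi-\lambda)v_a\in S_{a-1}$ for some $\lambda$. By (21), the dimension is at most $3k/2+2u+1$.
- If $e_a=0$, then $v_a\in S_{a-1}$, and the dimension is at most $2u$.

The subspaces $\Lambda$ that contain $S_u$ form a Grassmannian of dimension $k^2-k\sum_ae_a$. Charging $ke_a$ to step $a$, we obtain
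$$\dim\mathcal Z\le k^2+u(k/2+2u+1).$$
The fiber of $\mathcal Z$ over any point of $\mathcal V$ has dimension at least $3uk/4$. By (18),
$$\dim\mathcal V\le k^2-u(k/4-2u-1)=k^2-5k+820<k^2-4k.$$
By (20), the graph of $\mathbf M$ does not belong to $\mathcal V$. For that graph, $\dim(\Lambda\cap\varphi^{-1}\Lambda)=\dim\ker(\mathbf M-\mathbf M')$. This completes Step 1.

*Step 2: The two rank conditions.* Fix $\mathbf M$ and $\mathbf M'$, and let $w=\dim\ker(\mathbf M-\mathbf M')\le3k/4$. The matrices $\mathbf A$ that satisfy (19) form a variety defined over $F_0(\mathbf M)$.

Any such matrix agrees with $\mathbf M$ on some $r$-dimensional subspace $S$, and with $\mathbf M'$ on some $r$-dimensional subspace $S'$. The intersection $J=S\cap S'$ lies in $\ker(\mathbf M-\mathbf M')$. Suppose that $\dim J=j$.

- The choice of $J$ has dimension $j(w-j)$.
- Given $J$, the choices of $S$ and $S'$ have total dimension at most $2(r-j)(k-r)$.
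- The matrix is determined on $S+S'$, which leaves $k(k-2r+j)$ parameters.

The total is
$$j(w-j)+2(r-j)(k-r)+k(k-2r+j)=k^2-2r^2-j(k-w-2r+j).$$
This is at most $k^2-2r^2$, because $k-w\ge k/4\ge2r$. By (20), $k^2-r^2-4k\le k^2-2r^2$. Hence $r^2\le4k$, which contradicts (18). ∎
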